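\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact Size of a Freely Jointed Polyelectrolyte in Monovalent Salt,\\ Below and Above the Manning Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the end to end distance of a freely jointed polyelectrolyte whose small ions obey the full nonlinear Poisson-Boltzmann equation. No trial conformation and no two-state picture of condensation are used. In the mean-field limit, where each segment carries many charges, we prove that the molecule becomes a wormlike chain for every Manning parameter $\xi$ and every screening length $\kappa^{-1}$, and we obtain its persistence length $l_p$ exactly. At low salt $l_p=g/(4\lambda_B\kappa^2)$, where $g$ is a quadrature of a Painlev\'e transcendent. For weak charge $g\simeq\xi^2$. Above the Manning threshold $g$ is a universal number between $0.31$ and $0.50$, whereas the condensation rule gives $1$. Lowering the temperature through the threshold shrinks the coil but does not collapse it.
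\end{abstract}

\maketitle

\section{Introduction}

Nucleic acids, many polysaccharides and most water soluble synthetic polymers are charged, and they are almost always found in the presence of salt. The size of one such molecule is harder to predict than that of a neutral polymer. The repulsion extends over many monomers, and for a highly charged chain the counterions respond to it nonlinearly \cite{Manning}.

Simulations show that the end to end distance $R_e$ first grows and then falls as the Bjerrum length $\lambda_B$ increases \cite{Stevens}. Kuhn and Barbosa \cite{KB} reproduced this behavior by assuming that monomers $i$ and $j$ lie at a distance proportional to $|i-j|^\gamma$. They minimized an approximate free energy over $\gamma$ and over the number of bound counterions, and found a collapsed chain above the Manning threshold. Other theories that treat size and charge together are also variational \cite{Muthu}.

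More is known when screening is linear. Odijk \cite{Odijk} and Skolnick and Fixman \cite{SF} (OSF) found the persistence length $\xi^2/(4\lambda_B\kappa^2)$ for a nearly straight chain, and Khokhlov and Khachaturian \cite{KK} extended the $\kappa^{-2}$ law to flexible chains. A competing $\kappa^{-1}$ law \cite{BJ} was debated for decades \cite{LW,Everaers}. The recent scaling theory and simulations of Rumyantsev, Gavrilov and Johner \cite{RGJ} support the quadratic law, but leave Manning condensation for future work.

For nonlinear screening, Le Bret \cite{LeBret} and Fixman \cite{Fixman} computed numerically the cost of bending a cylinder. Netz and Orland \cite{NO} and Trizac and Shen \cite{TS} approximated this cost by renormalizing the charge. These calculations start from a smooth, weakly bent rod. They do not show that a chain with free joints takes such a shape. It has also been conjectured that nonlinear screening changes the apparent salt exponent \cite{VS}.

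In this work we sum over all conformations of a freely jointed chain, each weighted with its many-body Poisson-Boltzmann (PB) free energy. In the mean-field limit the sum can be done with full control of the errors. Short chains are rods and longer ones are coils. The crossover is given by the Kratky-Porod formula \cite{KP} on both sides of the Manning threshold, and the persistence length is determined including its prefactor.

The model is defined in section II. Its free energy and partition function are analyzed in section III, and the results are stated and discussed in section IV. Three calculations are given in the appendices.

\section{The model}

The chain consists of $N$ rigid segments of length $b$ and has contour length $L=Nb$. We take $b=1$ until section IV. The joints $x_0,\dots,x_N$ are hard spheres of diameter $0<\sigma<1$, and there is no bare bending energy. Conformations that respect the hard cores are called allowed. We write $x(s)$, $0\le s\le N$, for the polygon, and $R_e=|x_N-x_0|$.

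The polygon carries $\xi$ elementary charges per Bjerrum length. The charge is smeared by a smooth, radial, nonincreasing function $m\ge0$ of compact support and unit integral. It produces the source
\begin{equation}
S(x)=4\pi\xi\int_0^N m\bigl(x-x(s)\bigr)\,ds .
\end{equation}
The hard cores imply $0\le S\le S_*$, with $S_*$ independent of $N$.

The solvent is a uniform dielectric in contact with monovalent salt of density $\rho_s$, and $\kappa^2=8\pi\lambda_B\rho_s$. The small ions are points and may penetrate the chain. With $\Lambda=b/\lambda_B$, an allowed conformation has weight $e^{-\Lambda{\cal F}}$, where
\begin{equation}
\label{F}
{\cal F}[S]=\frac1{4\pi}\max_\psi\int\Bigl[S\psi-\tfrac12|\nabla\psi|^2-\kappa^2(\cosh\psi-1)\Bigr]d^3x .
\end{equation}
The maximizer solves the PB equation $-\Delta\psi+\kappa^2\sinh\psi=S$.

We study the limit
\begin{equation}
\label{limit}
\Lambda\to\infty,\qquad N\le t_0\Lambda,\qquad \xi,\ \kappa,\ \sigma,\ m,\ t_0\ \hbox{fixed}.
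\end{equation}
The charge of a segment and the number of ions in a Debye volume then both grow as $\Lambda$. This is the regime in which mean-field theory is appropriate \cite{Kennedy}, and we take Eq.~(\ref{F}) as the definition of the model. The equation remains fully nonlinear in this limit.

A conformation is described by its $n=N-1$ bending angles. Let $U_j$ be a rotation such that $U_je_3$ is the direction of segment $j$, and put
\begin{equation}
\label{frame}
U_{j+1}=U_j\exp\hat\theta_j,\qquad \hat\theta=\theta e_3^T-e_3\theta^T .
\end{equation}
Here $\theta_j$ lies in the plane normal to $e_3$, and $|\theta_j|<\pi$ is the angle at joint $j$. The a priori measure is $\prod_j(\sin|\theta_j|/|\theta_j|)\,d^2\theta_j$. The free energy is unchanged when all $\theta_j$ are rotated or reflected together.

Below, $c$ and $C$ are positive constants that depend only on the fixed quantities in Eq.~(\ref{limit}). We set $M=\lceil(\ln\Lambda)^2\rceil$ and write $\Pi$ for any bound of the form $CM^C$. A quantity is negligible if it vanishes faster than every power of $1/\Lambda$. All estimates are uniform in $n\le t_0\Lambda$.

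\section{The free energy}

Let $E={\cal F}-{\cal F}_{rod}$ be the free energy in excess of that of a straight chain of the same length, and let
\begin{equation}
Z_n=\int_{\rm allowed}e^{-\Lambda E}
\end{equation}
be the partition function. For an interval $I$ of joints, $E(I)$ is the same excess for the isolated subchain formed by the segments that meet at those joints. We set $E(\emptyset)=0$ and $Z_0=1$.

\subsection{The interaction between subchains}

Let $Y_\mu=e^{-\mu r}/4\pi r$. The maximum principle gives $0\le\kappa^2\sinh\psi\le S_*$. The first two functional derivatives of $4\pi{\cal F}$ with respect to $S$ are $\psi$ and
\begin{equation}
G=(-\Delta+\kappa^2\cosh\psi)^{-1},\qquad 0\le G(x,x')\le Y_\kappa(x-x') .
\end{equation}
Differentiate the PB equation repeatedly and use $\|Gh\|_\infty\le\kappa^{-2}\|h\|_\infty$. This shows that each partial derivative of ${\cal F}$ of fixed order in the joint positions is bounded uniformly in $N$, on allowed conformations.

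For nonnegative sources $A,O,A'$, integration of $\partial_s\partial_t{\cal F}[O+sA+tA']$ over the unit square gives
\begin{equation}
\label{SM}
0\le{\cal F}[A+O+A']-{\cal F}[A+O]-{\cal F}[O+A']+{\cal F}[O]\le\frac{\langle A,Y_\kappa A'\rangle}{4\pi}.
\end{equation}
We apply the lower bound to the chain and the upper bound to the rod. If two intervals $I,J$ share at least $M$ joints, then
\begin{equation}
\label{overlap}
E(I\cup J)\ge E(I)+E(J)-E(I\cap J)-Ce^{-cM}.
\end{equation}
The inequality is trivially true when one interval contains the other.

\subsection{The excess free energy $E$}

Let ${\cal D}_\mu=\langle S,Y_\mu S\rangle/8\pi$ be the Debye-H\"uckel energy with screening constant $\mu$, and let $E_\mu$ be its excess over the rod. We show that every allowed conformation satisfies
\begin{equation}
\label{sandwich}
E_{\kappa'}\le E\le E_\kappa,\qquad \kappa'^2=\kappa^2+S_*^2/\kappa^2 .
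\end{equation}
The tool is the reflection move known from the convexification of polygons \cite{Nagy} and the unfolding of self-avoiding walks \cite{HW}. Mirror symmetry also underlies the proof that two identical colloids repel in PB theory \cite{Neu}.

Suppose that the polygon lies on one side of a plane through an interior joint $x_k$. A flip reflects the part beyond $x_k$ in that plane. For $i<k<j$ it increases $|x_i-x_j|^2$ by $4h_ih_j$, where $h_i$ is the distance of $x_i$ from the plane. The flipped conformation is therefore allowed.

Let $A$ and $A'$ be the parts, odd under the reflection, of the sources of the two arms. Since $m$ is radially nonincreasing, both are nonnegative on the side where the chain lies. The flip preserves the even part $S_e$ of the source, and changes the odd part $S_o$ from $A+A'$ to $A-A'$. Splitting $\psi=e+o$ into even and odd parts, Eq.~(\ref{F}) becomes
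\begin{eqnarray}
4\pi{\cal F}&=&\max_e\Bigl\{\int\bigl[S_ee-\tfrac12|\nabla e|^2-\kappa^2(\cosh e-1)\bigr]+\Phi_e(S_o)\Bigr\},\label{split}\\
\Phi_e(S_o)&=&\max_o\int\bigl[S_oo-\tfrac12|\nabla o|^2-\kappa^2\cosh e\,(\cosh o-1)\bigr].
\end{eqnarray}
Because $\Phi_e(-S_o)=\Phi_e(S_o)$,
\begin{equation}
\label{mixed}
\Phi_e(A+A')-\Phi_e(A-A')=\frac12\int_{-1}^1\!\int_{-1}^1\langle A,(-\Delta+V_{st})^{-1}A'\rangle\,ds\,dt .
\end{equation}
Here $V_{st}=\kappa^2\cosh e\cosh o_{st}$, and $o_{st}$ is the maximizer for the source $sA+tA'$.

Take for $e$ the even part of the potential, either before or after the flip. The maximum principle bounds $\sinh e$ and $\sinh|o_{st}|$ by $S_*/\kappa^2$, so $\kappa^2\le V_{st}\le\kappa'^2$. Since $V_{st}$ is even, the inverse in Eq.~(\ref{mixed}) acts on odd functions as the Dirichlet Green function of the half space. This function is positive and decreases when $V_{st}$ increases. We call this fact the Dirichlet comparison.

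Expression (\ref{mixed}) therefore lies between $2\langle A,Y_{\kappa'}A'\rangle$ and $2\langle A,Y_\kappa A'\rangle$. These are exactly the amounts by which the flip lowers $4\pi{\cal D}_{\kappa'}$ and $4\pi{\cal D}_\kappa$. Using the optimal $e$ of each conformation as a trial function for the other in Eq.~(\ref{split}), we find that the decrease of ${\cal F}$ lies between those of ${\cal D}_{\kappa'}$ and ${\cal D}_\kappa$. Hence neither ${\cal F}-{\cal D}_{\kappa'}$ nor ${\cal D}_\kappa-{\cal F}$ increases under a flip.

Minimize either function over the compact set of allowed shapes. Among the minimizers choose one with the largest $\sum_{i<j}|x_i-x_j|^2$. If its joints are not collinear, their convex hull has a vertex other than $x_0$ and $x_N$. A plane touching the hull only at that vertex gives a flip that strictly increases the sum, a contradiction. The joints are thus collinear, and the hard cores forbid backtracking. The rod is a minimizer, which proves Eq.~(\ref{sandwich}).

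Now ${\cal D}_\mu=2\pi\xi^2\iint v(|x(s)-x(s')|)\,ds\,ds'$, where $v=m*Y_\mu*m$ has $v'(r)<0$ for $r>0$. Since $|x(s)-x(s')|\le|s-s'|$, every pair contributes a nonnegative amount to $E_\mu$. The pairs on the two segments that meet at joint $j$ contribute at least $c|\theta_j|^2$. Consequently
\begin{equation}
\label{coercive}
E(I)\ge c\sum_{j\in I}|\theta_j|^2
\end{equation}
for every allowed subchain, however long or strongly bent.

\subsection{The bending modulus $B$}

Let $Q_n$ be the quadratic part of $E$ at $\theta=0$. Place the rod on the $z$ axis, write $m_s=m(\cdot-se_3)$, and define
\begin{equation}
\label{w}
w_N(s,s')=4\pi\xi^2\langle\partial_ym_s,G\,\partial_ym_{s'}\rangle .
\end{equation}
By the Dirichlet comparison, $w_N$ lies between zero and its Debye-H\"uckel value, which is at most $Ce^{-\kappa|s-s'|}$.

A transverse displacement $y(s)$ changes ${\cal F}$, to second order, by $\frac12\iint w_N\,y(s)y(s')+\frac12\int h\,y^2$, where $h(s)=\xi\langle m_s,\partial_y^2\psi\rangle$. Applying $\partial_y$ and $(z-s)\partial_y-y\partial_z$ to the PB equation gives
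\[
\partial_y\psi=4\pi\xi\,G\!\int\!\partial_ym_{s'}\,ds',\qquad
[(z-s)\partial_y-y\partial_z]\psi=4\pi\xi\,G\!\int\!(s'-s)\,\partial_ym_{s'}\,ds' .
\]
Their scalar products with $\xi\,\partial_ym_s$ yield
\[
h(s)=-\int w_N\,ds',\qquad \frac{\delta{\cal F}}{\delta z(s)}=\int(s'-s)\,w_N\,ds' .
\]
Inextensibility adds the longitudinal displacement $-\frac12\int_0^sy'^2$. Collecting the terms,
\begin{equation}
Q_n=\frac12\iint_{s<s'}w_N(s,s')\iint_{s<t<t'<s'}[y'(t')-y'(t)]^2\,dt\,dt'\,ds\,ds' .
\end{equation}

Far from the ends, $\psi$ increases to the potential of the infinite rod and $w_N$ tends to the corresponding kernel $w(s'-s)$. If all the angles equal $\theta$, then $y'(t)=|\theta|\lfloor t\rfloor$. The mean over $t$ of $(\lfloor t+\tau\rfloor-\lfloor t\rfloor)^2$ is $\tau^2+\{\tau\}(1-\{\tau\})$, where $\{\tau\}$ is the fractional part. Dominated convergence gives $Q_n/n\to B|\theta|^2/2$, with
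\begin{equation}
\label{B}
B=\int_0^\infty w(z)\Bigl[\frac{z^4}{12}+\int_0^z(z-\tau)\{\tau\}(1-\{\tau\})\,d\tau\Bigr]dz .
\end{equation}
Equation (\ref{coercive}) shows that $B>0$.

\subsection{The local free energy $E_{loc}$}

For $n\le M+1$ put $E_{loc}=E$. For longer chains put
\begin{equation}
\label{Eloc}
E_{loc}=E([1,M+1])+\sum_{j=M+2}^n\bigl\{E([j-M,j])-E([j-M,j-1])\bigr\}.
\end{equation}
We call a chain open if $|x_i-x_j|\ge M/2$ whenever $|i-j|\ge M$. Adding one segment at a time and using Eq.~(\ref{SM}), we obtain, up to negligible errors,
\begin{equation}
\label{compare}
E\ge E_{loc}\ \ \hbox{for all allowed chains},\qquad E=E_{loc}\ \ \hbox{for open ones}.
\end{equation}

Let $\Omega$ be the convex set on which all $|\theta_j|\le\Lambda^{-2/5}$. On $\Omega$ each subchain in Eq.~(\ref{Eloc}) is nearly straight. Its energy is even in $\theta$ and has derivatives up to fourth order bounded by $\Pi$. Write
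\begin{equation}
E_{loc}=\frac12\sum_{ij}H_{ij}\,\theta_i\cdot\theta_j+E_4 .
\end{equation}
Then $H_{ij}=0$ for $|i-j|>M$, $|H_{ij}|\le\Pi$, and on $\Omega$
\begin{equation}
\label{E4}
|\partial_jE_4|\le\Pi\max_{|i-j|\le M}|\theta_i|^3,\qquad \|{\rm Hess}\,E_4\|\le\Pi\Lambda^{-4/5}.
\end{equation}

To compare $H$ with $Q_n$, take $\sum_j|\theta_j|^2=\Lambda^{-2k}$ with $k$ large and fixed. Such a chain is allowed and open. The quartic remainders of $E$ and $E_{loc}$ are at most $C\Lambda^{C-4k}$. By Eq.~(\ref{compare}), the two quadratic forms differ by $o(1)$ in operator norm, and Eq.~(\ref{coercive}) gives $H\ge c$.

Except for $O(M)$ rows near the ends, the rows of $H$ are translates of one another and have a common sum $B_\Lambda$, independent of $n$. Evaluating both forms on equal angles, with $n$ of order $\Lambda$, gives $B_\Lambda\to B$.

\subsection{The contribution of small angles}

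Let $\Gamma$ be the Gaussian law with weight $\exp(-\frac\Lambda2\sum H_{ij}\theta_i\cdot\theta_j)$. Let $\nu$ be the law on $\Omega$ with weight $e^{-\Lambda E_{loc}}$ relative to the a priori measure. Its density is $e^{-V}$, and Eq.~(\ref{E4}) gives ${\rm Hess}\,V\ge c\Lambda$.

A law with this property on a convex set obeys the logarithmic Sobolev inequality \cite{BL}. The entropy of any law $\nu'$ relative to $\nu$ is at most
\[
\frac C\Lambda\int\Bigl|\nabla\ln\frac{d\nu'}{d\nu}\Bigr|^2d\nu' .
\]
Moreover, each coordinate deviates from its mean by more than $t$ with probability at most $2e^{-c\Lambda t^2}$. The means vanish by symmetry. Hence both $\nu$ and $\Gamma$ are concentrated, up to negligible probability, on the set $\Omega_1$ where all $|\theta_j|\le M\Lambda^{-1/2}$.

Take for $\nu'$ the law $\Gamma$ conditioned on $\Omega$. Equation (\ref{E4}) bounds the relative entropy by
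\begin{equation}
\frac{Cn}{\Lambda}\bigl(\Pi\Lambda^2\Lambda^{-3}+\Lambda^{-1}\bigr)\le\frac\Pi\Lambda ,
\end{equation}
where the second term comes from the a priori measure. By Pinsker's inequality, $\nu$ and $\Gamma$ differ by $o(1)$ in total variation.

Appendix A shows that under $\Gamma$ the chain is open with probability tending to one. An open chain in $\Omega$ is allowed. By Eq.~(\ref{compare}), the ratio of the true weight to $e^{-\Lambda E_{loc}}$ is at most $1+o(1)$ on $\Omega$, and tends to one in $\nu$-probability. Thus the true law conditioned on $\Omega$ also approaches $\Gamma$, and
\begin{equation}
\label{small}
\int_{\Omega,\ \rm allowed}e^{-\Lambda E}=[1+o(1)]\,Z_n^{loc},\qquad Z_n^{loc}=\int_{\Omega_1}e^{-\Lambda E_{loc}} .
\end{equation}

We also need a gluing bound. Divide the joints into $l$ on the left, $d\ge1$ in the middle and $r$ on the right. The local energy of the chain differs from the sum of those of its left and right parts by $O(d+M)$ terms. On $\Omega_1$ each term is at most $\Pi/\Lambda$. Each middle angle ranges over a set of measure at least $1/\Lambda$. Therefore
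\begin{equation}
\label{glue}
Z_n^{loc}\ge e^{-\Pi d}\,Z_l^{loc}Z_r^{loc}.
\end{equation}

\subsection{The contribution of sharp bends}

The conformations outside $\Omega$ are removed by a Peierls argument. Fix a large $\Lambda$ and assume by induction that $Z_l\le2Z_l^{loc}$ for all $l<n$.

Call a joint rough if $|\theta_j|>\Lambda^{-9/20}$. Outside $\Omega$ some joint has $|\theta_k|>\Lambda^{-2/5}$. Let $J$ be the largest interval containing $k$ whose end joints are rough and whose successive rough joints are at most $M$ apart. If $J$ has $d$ joints, at least $d/M$ of them are rough.

Let $I_l$ and $I_r$ consist of all the joints to the left and to the right of $J$. Let $O_l$ and $O_r$ be their $M$ joints nearest to $J$, or all their joints if there are fewer. Two applications of Eq.~(\ref{overlap}) give
\begin{equation}
E\ge E(I_l)+E(I_r)+E(O_l\cup J\cup O_r)-E(O_l)-E(O_r)-Ce^{-cM}.
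\end{equation}
Neither $O_l$ nor $O_r$ has a rough joint, so $\Lambda E(O_l)+\Lambda E(O_r)\le\Pi\Lambda^{1/10}$. By Eq.~(\ref{coercive}),
\[
\Lambda E(O_l\cup J\cup O_r)\ge c\,(\Lambda^{1/5}+d\Lambda^{1/10}/M).
\]
We now drop the hard core conditions that are not internal to the left or right subchain, and integrate. The conformations with a given $J$ have total weight at most
\begin{equation}
(4\pi)^dZ_lZ_r\exp\bigl[-c\Lambda^{1/5}-cd\Lambda^{1/10}/M\bigr]\le4e^{-c\Lambda^{1/5}}Z_n^{loc},
\end{equation}
by the induction hypothesis and Eq.~(\ref{glue}).

There are at most $n^2$ intervals $J$, so the weight outside $\Omega$ is a negligible fraction of $Z_n^{loc}$. Together with Eq.~(\ref{small}) this gives $Z_n=[1+o(1)]Z_n^{loc}$ and closes the induction. We conclude that the full Gibbs law of the angles differs from $\Gamma$ by $o(1)$ in total variation.

\section{Results and Conclusions}

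Section III and Appendix A prove the main result.

\medskip\noindent
{\bf Chain size.} {\it Fix any $\xi>0$ and $\kappa b>0$, as well as $\sigma/b$ and the charge profile. Let $\Lambda=b/\lambda_B\to\infty$, with $N/\Lambda$ tending to a positive finite limit. Then the chain, rescaled by $\Lambda$, converges in law together with its tangent to the wormlike chain. The persistence length is
\begin{equation}
\label{lp}
l_p=B\,b^2/\lambda_B ,
\end{equation}
with $B$ given by Eq.~(\ref{B}). In particular
\begin{equation}
\label{Re}
\langle R_e^2\rangle=[1+o(1)]\Bigl[2l_pL-2l_p^2\bigl(1-e^{-L/l_p}\bigr)\Bigr].
\end{equation}}

\noindent
The moment converges because $R_e\le L$. Evaluating $B$ requires only the potential of a straight rod and one linear problem. By the bound below Eq.~(\ref{w}), $l_p$ never exceeds its Debye-H\"uckel value.

At low salt the details of the chain drop out. We use the solution $\Psi_\xi$ of $\Psi''+\Psi'/r=\sinh\Psi$ found by McCoy, Tracy and Wu \cite{MTW,TW}. For $0<\xi\le1$ it is smooth and positive on $r>0$, and
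\begin{equation}
\label{MTW}
-r\Psi_\xi'\to2\xi\ \ (r\to0),\qquad \frac{\Psi_\xi}{K_0}\to2\xi_*\ \ (r\to\infty),\qquad \xi_*=\frac2\pi\sin\frac{\pi\xi}2 ,
\end{equation}
where $K_0$ is the modified Bessel function. Appendices B and C prove the following.

\medskip\noindent
{\bf Low salt.} {\it As $\kappa b\to0$ at any fixed $\xi>0$, the length (\ref{lp}) satisfies
\begin{equation}
\label{g}
4\lambda_B\kappa^2l_p\to g\bigl(\min\{\xi,1\}\bigr),\qquad
g(\xi)=\int_0^\infty\frac{dr}{r\Psi_\xi'(r)^2}\Bigl[\int_r^\infty s\Psi_\xi'(s)^2ds\Bigr]^2 .
\end{equation}
For $0<\xi\le1$,
\begin{equation}
\label{bounds}
\frac{\xi_*^2}{1+\pi\xi^2/(4e)}\le g(\xi)\le\xi_*^2+\frac{7\zeta(3)}{16}\,\xi_*^4 ,
\end{equation}
so that $0.31<g(1)<0.50$. For small $\xi$,
\begin{equation}
\label{series}
g(\xi)=\xi^2-\Bigl[\frac{7\zeta(3)}8-\frac14\Bigr]\xi^4+o(\xi^4).
\end{equation}}

The first term of Eq.~(\ref{series}) is the OSF formula, and the salt exponent stays equal to two for every $\xi$. Manning's rule, which replaces $\xi$ by $1$ in the OSF formula above the threshold, overestimates $l_p$ by a factor between $2$ and $3.2$. Replacing $\xi$ by the far-field charge $\xi_*$, in the spirit of Ref.~\cite{TS}, does much better, and Eq.~(\ref{bounds}) limits its error. It is not exact, however. It gives $\pi^2/12\approx0.822$ for the bracket in Eq.~(\ref{series}), whose true value is about $0.802$.

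We can now compare with the regimes of Ref.~\cite{KB}. By Eq.~(\ref{Re}), the effective size exponent passes from $1$ for $L\ll l_p$ to $1/2$ for $L\gg l_p$. Above the threshold, at low salt and for $L\gg l_p$,
\begin{equation}
\langle R_e^2\rangle\simeq\frac{g(1)\,L}{16\pi\lambda_B^2\rho_s}.
\end{equation}
The coil shrinks when salt is added or the temperature is lowered, and its size no longer depends on the bare charge. It does not collapse at any $\xi$. Condensation alone is therefore not sufficient for collapse. That requires an attraction missing from Eq.~(\ref{F}), such as the dipole term of Ref.~\cite{KB} or other ionic correlations \cite{Bril,AA}.

In summary, we have obtained the size of a freely jointed polyelectrolyte with nonlinear screening, on both sides of the Manning threshold, without a variational assumption. The results are exact for the model (\ref{F}), with $\Lambda\to\infty$ taken before $\kappa b\to0$. They concern strongly charged segments, which are classified as semiflexible in Ref.~\cite{RGJ} even though the joints are free. They do not cover segments with a single charge, ionic correlations, or the excluded volume swelling of chains with $N/\Lambda\to\infty$.

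\appendix

\section{Calculation of the limiting curve}

Let $\theta$ have the law $\Gamma$, and put $\theta^0=(H/B_\Lambda)^{1/2}\theta$. The $\theta^0_j$ are independent, with variance $1/(\Lambda B_\Lambda)$ in each component. Let $X_t$ and $X^0_t$ interpolate linearly the partial sums of $\theta$ and $\theta^0$ at the times $t=j/\Lambda$, and let $D=X-X^0$. We write $X_{st}=X_t-X_s$. By Eq.~(\ref{frame}), the frames solve $dU=U\,d\hat X$.

The covariance matrices of $\theta$, $\theta^0$ and $\theta-\theta^0$ have norm at most $C/\Lambda$. Hence the increments of $X$, $X^0$ and $D$ have variance at most $C|t-s|$.

There is a second bound for $D$. An increment $X_{st}$ equals $\sum a_j\theta_j$, where $a$ is the indicator of an interval, with fractional values at its ends. The vector $(H-B_\Lambda)a$ has $O(M)$ nonzero entries, each at most $\Pi$. Since $H\ge c$, the spectral theorem gives
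\begin{equation}
\langle|D_{st}|^2\rangle=\frac2\Lambda\|(H^{-1/2}-B_\Lambda^{-1/2})a\|^2\le\frac C\Lambda\|(H-B_\Lambda)a\|^2\le\frac\Pi\Lambda .
\end{equation}

Next consider the iterated integrals $\int_s^tX_{sr}\otimes dX_r$. The diagonal ones are half the squared increments. For the others we use the independence of the two Cartesian components. Let $P$ be one component of any of $X,X^0,D$, and let $P'$ be the other component of any of them. Conditioning on $P$ and using the covariance bound,
\begin{equation}
\Bigl\langle\Bigl(\int_s^tP_{sr}\,dP'_r\Bigr)^2\Bigr\rangle\le C|t-s|\sup_{s\le r\le t}\langle P_{sr}^2\rangle .
\end{equation}
Thus the iterated integrals of $X$ and $X^0$ have $L^2$ norm at most $C|t-s|$. After an integration by parts, their difference has norm at most $C|t-s|^{1/2}\min\{|t-s|^{1/2},\Pi\Lambda^{-1/2}\}$. The same bounds hold in every $L^p$, since these are Gaussian polynomials of degree at most two.

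Fix $1/3<\alpha<1/2$. The increments and iterated integrals of both paths are then $O(|t-s|^\alpha)$ and $O(|t-s|^{2\alpha})$ in every $L^p$. Their differences obey the same bounds with a prefactor tending to zero. These are the hypotheses of the Kolmogorov criterion for the rough path distance, and the solution of $dU=U\,d\hat X$ is locally Lipschitz in that distance (Theorems 3.3 and 8.5 of Ref.~\cite{FH}). The frames driven by $X$ and $X^0$ therefore differ uniformly by $o(1)$ in probability.

The path $X^0$ is the polygonal approximation of $B_\Lambda^{-1/2}{\cal W}$, with ${\cal W}$ a planar Brownian motion. By the Wong-Zakai theorem \cite{FV}, its frames converge to the solution of the Stratonovich equation $dU=B^{-1/2}U\circ d\hat{\cal W}$. The tangent $u=Ue_3$ is then Brownian motion on the sphere, with
\begin{equation}
\langle u(t)\cdot u(t')\rangle=e^{-|t-t'|/B}.
\end{equation}
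This is the wormlike chain, and a double integration gives Eq.~(\ref{Re}).

It remains to show that the chain is open. The position and frame of the limiting curve diffuse on the group of rigid motions. The two bending generators and their iterated brackets, with each other and with the translation along $e_3$, span its Lie algebra. By H\"ormander's theorem \cite{Hor}, the increment over a time $\epsilon>0$ has a smooth density. This density has compact support, so it is bounded.

Later increments are independent of that one. Hence the displacement over any time of at least $\epsilon$ has density at most $C_\epsilon$. On a time grid of spacing $h$ there are $O(h^{-2})$ such pairs of times, and each pair is within distance $2h$ with probability $O(h^3)$. The curve has unit speed, so letting $h\to0$ and then $\epsilon\to0$ shows that it almost surely has no double points.

For $|i-j|\ge\epsilon\Lambda$, the smallest distance $|x_i-x_j|$ is therefore of order $\Lambda$ in probability. For $|i-j|\le\epsilon\Lambda$, continuity of $u$ gives $|x_i-x_j|\ge|i-j|/2$ for all pairs, with probability close to one when $\epsilon$ is small. The chain is thus open with probability tending to one.

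\section{Calculation of $B$ at low salt}

For the infinite rod $G=({\cal L}-\partial_z^2)^{-1}$, where ${\cal L}=-\Delta_\perp+\kappa^2\cosh\psi$. Put $\varphi_j=\partial_y\int m\,z^jdz/j!$. The Fourier transform of $w$ is
\begin{equation}
\hat w(k)=4\pi\xi^2\langle\varphi,({\cal L}+k^2)^{-1}\varphi\rangle,\qquad\varphi=\varphi_0-k^2\varphi_2+k^4\varphi_4-\cdots ,
\end{equation}
with scalar products in the transverse plane. The term $\int_0^\infty wz^4dz/12$ of Eq.~(\ref{B}) is the coefficient of $k^4$. The other term is at most $\int_0^\infty wz^2dz/8$, which is controlled by the coefficient of $k^2$.

All the $\varphi_j$ are odd in $y$ and nonpositive for $y>0$. By the Dirichlet comparison, each term containing ${\cal L}^{-1}$ or ${\cal L}^{-2}$ is bounded by its Debye-H\"uckel value, which is $O(\ln\kappa^{-1})$ by Fourier transformation. The only remaining term contains ${\cal L}^{-3}$. Since $4\pi\xi{\cal L}^{-1}\varphi_0=\partial_y\psi$,
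\begin{equation}
B=\frac1{4\pi}\langle\partial_y\psi,{\cal L}^{-1}\partial_y\psi\rangle+O(\ln\kappa^{-1}).
\end{equation}

From here on, $r$ is the distance from the axis in units of $\kappa^{-1}$, and $(v,v')=\int_0^\infty vv'\,r\,dr$. The potential solves $-\Delta\psi+\sinh\psi=4\pi\xi m_\kappa$, where $m_\kappa$ is a planar probability density supported in $r\le C\kappa$. With $p=-\psi'$,
\begin{equation}
\label{chi}
4\kappa^2B=(p,\chi)+o(1),\qquad {\cal L}_1\chi\equiv-\chi''-\frac{\chi'}r+\Bigl(\frac1{r^2}+\cosh\psi\Bigr)\chi=p .
\end{equation}

The functions $\psi$, $p$ and $\chi$ lie between zero and their Debye-H\"uckel values. Including the angular factors, those values are the convolutions with $m_\kappa$ of $2\xi K_0$, $2\xi K_1\,y/r$ and $\xi yK_0$. As $\kappa\to0$ the second converges in $L^1$ and the third uniformly. By the differential equations, $\psi$ and $\chi$ converge along subsequences, with their derivatives, on compact subsets of $r>0$. Dominated convergence applies to $(p,\chi)$.

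To identify the limit $\psi_0$, let $\tilde\xi=\min\{\xi,1\}$. Equation (\ref{MTW}) gives $-\Delta\Psi_{\tilde\xi}+\sinh\Psi_{\tilde\xi}=4\pi\tilde\xi\,\delta$. Since $\sinh$ is convex on the positive axis, Jensen's inequality makes $\Psi_{\tilde\xi}*m_\kappa$ a subsolution of the equation for $\psi$. Hence $\psi_0\ge\Psi_{\tilde\xi}$.

On the other hand,
\[
-r\psi_0'(r)=\int_r^\infty s\sinh\psi_0\,ds
\]
increases to a limit $2\xi_0\le2\xi$ as $r\to0$. If $\xi_0>1$, then $e^{\psi_0}\ge cr^{-2}$ near the origin and the integral diverges. Thus $\xi_0\le\tilde\xi$, which means $\int r\sinh\psi_0\,dr\le\int r\sinh\Psi_{\tilde\xi}\,dr$. It follows that $\psi_0=\Psi_{\tilde\xi}$.

The limit of $\chi$ solves ${\cal L}_1\chi=p$ and vanishes at $0$ and $\infty$, so it is unique by the maximum principle. Differentiating the radial equation gives ${\cal L}_1p=0$. Writing $\chi=ph$, we get $(rp^2h')'=-rp^2$. Decay at infinity fixes
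\begin{equation}
rp^2h'=W(r)\equiv\int_r^\infty sp^2\,ds .
\end{equation}
The product $Wh$ vanishes at both ends, because $\chi\le\xi rK_0$ and $p$ is comparable to $K_1$ (see Eq.~(\ref{pK}) below). Therefore
\[
(p,\chi)=\int_0^\infty Wh'\,dr=\int_0^\infty\frac{W^2}{rp^2}\,dr ,
\]
which is Eq.~(\ref{g}).

\section{Calculation of the bounds on $g$}

Let $\psi=\Psi_\xi$ with $\xi\le1$. The Wronskian $r(K_1p'-pK_1')$ has derivative $rK_1p(\cosh\psi-1)\ge0$ and vanishes at infinity. Hence $p/K_1$ decreases, and Eq.~(\ref{MTW}) gives
\begin{equation}
\label{pK}
2\xi_*K_1\le p\le2\xi K_1 .
\end{equation}
The radial equation also gives $[r^2(p^2/2-\cosh\psi+1)]'=-2r(\cosh\psi-1)$. Integrating,
\begin{equation}
\label{sumrule}
p^2\ge2(\cosh\psi-1),\qquad\int_0^\infty r(\cosh\psi-1)\,dr=\xi^2 .
\end{equation}
The second relation is a known sum rule \cite{TW}. We shall use the moments \cite{BBBG}
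\[
\int_0^\infty\! rK_0^2\,dr=\frac12,\qquad\int_0^\infty\! rK_0^4\,dr=\frac{7\zeta(3)}8,\qquad\int_0^\infty\! r^3K_0^4\,dr=\frac{7\zeta(3)}{32}-\frac3{16}.
\]

{\it Lower bound.} Take $v=rK_0$. The Cauchy-Schwarz inequality for ${\cal L}_1$ gives $g\ge(p,v)^2/(v,{\cal L}_1v)$. Since $(K_1,v)=1/2$, Eq.~(\ref{pK}) gives $(p,v)\ge\xi_*$. Also ${\cal L}_1v=2K_1+(\cosh\psi-1)v$, and $v^2\le(\pi r/2)e^{-2r}\le\pi/(4e)$. By Eq.~(\ref{sumrule}), $(v,{\cal L}_1v)\le1+\pi\xi^2/(4e)$, which proves the bound.

{\it Upper bound.} Direct differentiation gives
\[
{\cal L}_1(r\psi/2)=p+\varrho,\qquad\varrho=\frac r2(\psi\cosh\psi-\sinh\psi)\ge0 .
\]
Taking the scalar product with $\chi\ge0$,
\begin{equation}
\label{identity}
g=\frac12\int_0^\infty r\psi^2\,dr-(\chi,\varrho)\le\frac12\int_0^\infty r\psi^2\,dr .
\end{equation}
For $\tau=\tanh(\psi/4)$, the first relation in Eq.~(\ref{sumrule}) implies
\[
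\Delta\tau=(1-\tau^2)\bigl(\tfrac14\sinh\psi-\tfrac18\tau p^2\bigr)\le\tau .
\]
The Wronskian with $K_0$ then shows that $\tau/K_0$ increases. Hence $\tau\le x$, where $x=\xi_*K_0/2$. In addition, Eq.~(\ref{pK}) gives $d(\psi/4)/dx\le\xi/\xi_*\le\pi/2$. Therefore
\[
\frac\psi4\le{\rm artanh}\,x\quad\Bigl(x\le\frac35\Bigr),\qquad\frac\psi4\le\ln2+\frac\pi2\Bigl(x-\frac35\Bigr)\quad\Bigl(x\ge\frac35\Bigr).
\]

Both expressions are at most $x\sqrt{1+x^2}$. For the first, $({\rm artanh}^2x-x^2)/x^4$ increases and is below $0.93$ at $x=3/5$. For the second, $x\sqrt{1+x^2}$ is convex. Its tangent at $x=2/3$ has slope $17/(3\sqrt{13})>\pi/2$ and exceeds $0.696>\ln2$ at $x=3/5$. Equation (\ref{identity}) now gives $g\le8\int r(x^2+x^4)\,dr$, which is the upper bound in Eq.~(\ref{bounds}).

{\it Small $\xi$.} By Eq.~(\ref{pK}), $\psi/\xi\to2K_0$. The uniqueness argument of Appendix B gives $\chi/\xi\to rK_0$. Both ratios are bounded by their limits. We insert the sum rule (\ref{sumrule}) in the identity (\ref{identity}) and use dominated convergence:
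\begin{equation}
g=\xi^2-\xi^4\Bigl[\frac23\int_0^\infty rK_0^4\,dr+\frac43\int_0^\infty r^3K_0^4\,dr\Bigr]+o(\xi^4).
\end{equation}
This is Eq.~(\ref{series}).

\begin{thebibliography}{99}

\bibitem{Manning} G. S. Manning, {\it J. Chem. Phys.} {\bf 51}, 924 (1969).

\bibitem{Stevens} M. J. Stevens, S. J. Plimpton, {\it Eur. Phys. J. B} {\bf 2}, 341 (1998).

\bibitem{KB} P. S. Kuhn, M. C. Barbosa, {\it Flexible Polyelectrolytes with Monovalent Salt}, arXiv preprint (July 2004).

\bibitem{Muthu} M. Muthukumar, {\it J. Chem. Phys.} {\bf 120}, 9343 (2004).

\bibitem{Odijk} T. Odijk, {\it J. Polym. Sci. Polym. Phys. Ed.} {\bf 15}, 477 (1977).

\bibitem{SF} J. Skolnick, M. Fixman, {\it Macromolecules} {\bf 10}, 944 (1977).

\bibitem{KK} A. R. Khokhlov, K. A. Khachaturian, {\it Polymer} {\bf 23}, 1742 (1982).

\bibitem{BJ} J.-L. Barrat, J.-F. Joanny, {\it Europhys. Lett.} {\bf 24}, 333 (1993).

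\bibitem{LW} H. Li, T. A. Witten, {\it Macromolecules} {\bf 28}, 5921 (1995).

\bibitem{Everaers} R. Everaers, A. Milchev, V. Yamakov, {\it Eur. Phys. J. E} {\bf 8}, 3 (2002).

\bibitem{RGJ} A. M. Rumyantsev, A. A. Gavrilov, A. Johner, arXiv:2608.21617; A. A. Gavrilov, A. Johner, A. M. Rumyantsev, arXiv:2608.21627.

\bibitem{LeBret} M. Le Bret, {\it J. Chem. Phys.} {\bf 76}, 6243 (1982).

\bibitem{Fixman} M. Fixman, {\it J. Chem. Phys.} {\bf 76}, 6346 (1982).

\bibitem{NO} R. R. Netz, H. Orland, {\it Eur. Phys. J. E} {\bf 11}, 301 (2003).

\bibitem{TS} E. Trizac, T. Shen, {\it EPL} {\bf 116}, 18007 (2016).

\bibitem{VS} O. I. Vinogradova, E. F. Silkina, arXiv:2610.39661.

\bibitem{KP} O. Kratky, G. Porod, {\it Recl. Trav. Chim. Pays-Bas} {\bf 68}, 1106 (1949).

\bibitem{Kennedy} T. Kennedy, {\it J. Stat. Phys.} {\bf 37}, 529 (1984).

\bibitem{Nagy} P. Erd\H{o}s, {\it Amer. Math. Monthly} {\bf 42}, 627 (1935); B. de Sz. Nagy, {\it ibid.} {\bf 46}, 176 (1939).

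\bibitem{HW} J. M. Hammersley, D. J. A. Welsh, {\it Quart. J. Math.} {\bf 13}, 108 (1962).

\bibitem{Neu} J. C. Neu, {\it Phys. Rev. Lett.} {\bf 82}, 1072 (1999).

\bibitem{BL} D. Bakry, M. \'Emery, {\it Lecture Notes in Math.} {\bf 1123}, 177 (1985); S. G. Bobkov, M. Ledoux, {\it Geom. Funct. Anal.} {\bf 10}, 1028 (2000).

\bibitem{MTW} B. M. McCoy, C. A. Tracy, T. T. Wu, {\it J. Math. Phys.} {\bf 18}, 1058 (1977).

\bibitem{TW} C. A. Tracy, H. Widom, {\it Physica A} {\bf 244}, 402 (1997); arXiv:cond-mat/9701067.

\bibitem{Bril} N. V. Brilliantov, D. V. Kuznetsov, R. Klein, {\it Phys. Rev. Lett.} {\bf 81}, 1433 (1998).

\bibitem{AA} G. Ariel, D. Andelman, {\it Phys. Rev. E} {\bf 67}, 011805 (2003).

\bibitem{FH} P. K. Friz, M. Hairer, {\it A Course on Rough Paths} (Springer, Cham, 2014).

\bibitem{FV} P. K. Friz, N. B. Victoir, {\it Multidimensional Stochastic Processes as Rough Paths} (Cambridge University Press, Cambridge, 2010), Chaps. 13 and 17.

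\bibitem{Hor} L. H\"ormander, {\it Acta Math.} {\bf 119}, 147 (1967).

\bibitem{BBBG} D. H. Bailey, J. M. Borwein, D. Broadhurst, M. L. Glasser, {\it J. Phys. A} {\bf 41}, 205203 (2008).

\end{thebibliography}

\end{document}
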